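# A short proof that tâtonnement converges in linear Fisher markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nan, Gao and Kroer proved that additive tâtonnement in a linear Fisher market converges linearly to a small neighbourhood of the equilibrium prices. We give a one-page proof that uses no convex program, duality, subgradients or calculus. Prices stay away from zero because of a one-step invariant, the minimum plus the mean of the truncated price slacks. They approach equilibrium because of a comparison between each buyer's current and equilibrium purchases. The proof gives the original constants for the full range of step sizes. When no initial price exceeds the total budget, it improves both the rate and the error term by a factor of at least $2m$, where $m$ is the number of goods.

## 1. Introduction

### 1.1 Setting

There are $n$ buyers and $m$ divisible goods, each in unit supply. Buyer $i$ has a budget $B_i>0$ and values $v_{ij}\ge 0$. The matrix $(v_{ij})$ has no zero row or column. Put $B=\sum_i B_i$ and $B_{\min}=\min_i B_i$. The norm $\|\cdot\|$ is Euclidean.

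At prices $p>0$, a *demand* of buyer $i$ is a bundle $x_i\ge0$ that maximizes $\langle v_i,x_i\rangle$ subject to $\langle p,x_i\rangle\le B_i$. Equivalently, she spends her whole budget, and buys only goods $k$ that maximize $v_{ik}/p_k$. Given a demand for each buyer, we write $d=\sum_i x_i$ for the total demand and $z=d-\mathbf 1$ for the excess demand.

An *equilibrium* is a price vector $p^*>0$ with demands $x_i^*$ such that $\sum_i x_i^*=\mathbf 1$. Its existence is classical [9]. Note that $\sum_j p_j^*=B$.

*Tâtonnement* is the process
$$p^{t+1}=p^t+\eta z^t,$$
where $z^t$ is any excess demand at $p^t$. Ties may be broken arbitrarily, and prices are not projected. Following [10], we put
$$\kappa=\frac{B_{\min}}{4m},\qquad \tilde p_j=\kappa\max_i\frac{v_{ij}}{\|v_i\|_\infty},\qquad G=\frac{B}{\min_j\tilde p_j-2m\eta}+m,$$
and assume
$$p^0\ge\tilde p,\qquad 0<\eta<\frac1{2m}\min_j\tilde p_j. \tag{H}$$

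### 1.2 Previous results

Codenotti, McCune and Varadarajan [6] analysed a projected additive tâtonnement for markets with unique demands. Cole and Tao [7] treated linear utilities for a modified update under a large-market assumption.

For the process above, the best known result is the main theorem of Nan, Gao and Kroer [10, Theorem 1]. Let
$$\bar p_j=\Big(1+\frac{\eta}{\tilde p_j-2m\eta}\Big)B,\qquad \alpha=\min_j\frac{p_j^*}{2\bar p_j^{\,2}}.$$

**Theorem A** (Nan, Gao, Kroer). *Assume* (H) *and $p^0\le\bar p$. Then for all $t\ge0$,*
$$\|p^t-p^*\|^2\le(1-2\eta\alpha)^t\,\|p^0-p^*\|^2+\frac{\eta G^2}{2\alpha}. \tag{1}$$

The condition $p^0\le\bar p$ is not printed in [10], but the proof there uses it: it is the case $t=0$ of their Lemma 1(iii). Without an upper bound on $p^0$, inequality (1) is false, as we show in Section 3.

The original proof is the only one I know. Later work [2, 3] cites the theorem and studies other dynamics.

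### 1.3 What is new

**Theorem 1.** *Assume* (H), *and let $P$ be any number with $P\ge\max\{B,\|p^0\|_\infty\}$. Then all prices stay positive, and for all $t\ge0$,*
$$\|p^t-p^*\|^2\le\Big(1-\frac{2\eta}{P}\Big)^t\|p^0-p^*\|^2+\frac{\eta PG^2}{2}. \tag{2}$$

**Theorem A is the case $P=1/\alpha$.** Indeed, $p_j^*\le B\le\bar p_j$ gives $1/\alpha\ge2\bar p_j\ge B$ for every $j$. So this choice of $P$ is allowed whenever $\|p^0\|_\infty\le1/\alpha$, and in particular whenever $p^0\le\bar p$.

Some $p_j^*$ is at most $B/m$, so $1/\alpha\ge2mB$. Hence, if $\|p^0\|_\infty\le B$, the choice $P=B$ replaces $\alpha$ in (1) by a constant at least $2m$ times larger that does not depend on $p^*$.

The main contribution is the proof, which replaces both halves of the original argument.

* **The price floor.** The proof in [10] takes the first time a price is too low and goes back to the last time that price crossed $\tilde p_j$. It then follows one buyer's cumulative spending on every good over $2m$ rounds, using a second argument by contradiction inside the first. We instead check that a single inequality survives a single step (Lemma 2).
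* **The contraction.** The proof in [10] identifies tâtonnement with subgradient descent on the dual Eisenberg–Gale program, as in [4]. It then proves quadratic growth of the dual objective by constructing a strongly convex minorant. We instead multiply two value-per-price inequalities and sum (Lemma 3).

**Credit.** The observation that opens the proof of Lemma 2 comes from [10] (their Fact 1), and we reprove it. The final recursion is standard for subgradient methods [11].

Lemma 3 is a quantitative inequality of the type introduced by Arrow, Block and Hurwicz [1]. Devanur et al. [8, Section 8] prove $\langle z,p^*-p\rangle>0$ for linear utilities, also by comparing with equilibrium spending. Cheung, Cole and Tao [5] prove a related logarithmic inequality for gross substitutes. I claim no novelty for that comparison. The point is that it makes the convex analysis unnecessary and gives a better constant.

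## 2. The proof

**Lemma 2** (price floor). *Under* (H), *for all $t$ and $j$,*
$$p_j^t\ \ge\ \tilde p_j-(2m-1)\eta\ >\ \eta .$$

*Proof.* Call good $j$ *cheap* if $p_j<\tilde p_j$. We first observe that, at any prices $p>0$,
$$\text{if some good is cheap, then }\sum_{k\text{ cheap}}d_k\ge4m. \tag{3}$$
To see this, scale each $v_i$ so that $\|v_i\|_\infty=1$, which changes neither the demands nor $\tilde p$. Then $j$ is cheap exactly when $v_{ij}/p_j>1/\kappa$ for some buyer $i$. Every good $k$ that this buyer buys also has $v_{ik}/p_k>1/\kappa$, so it is cheap and costs less than $\kappa$. She therefore buys at least $B_i/\kappa\ge4m$ units of cheap goods.

Now define the truncated slacks $a_j$ and the potential $\Phi$ by
$$a_j=\min\Big\{\frac{p_j-\tilde p_j}{\eta},\ 2m\Big\},\qquad \Phi=\min_j a_j+\frac1m\sum_j a_j .$$
The invariant is $\Phi\ge-2$. It holds at $t=0$, where all $a_j\ge0$.

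*The invariant implies the floor.* Let $\mu=\min_j a_j$. The other $m-1$ slacks are at most $2m$, so
$$-2\le\Phi\le\mu+\frac\mu m+2(m-1).$$
Hence $\mu\ge-2m^2/(m+1)\ge-(2m-1)$. This gives $p_j\ge\tilde p_j-(2m-1)\eta$, which exceeds $\eta$ by (H). In particular $p>0$, so the next step is defined.

*The invariant survives a step.* Let primes denote values after the step. A price falls by at most $\eta$, so $a_j'\ge a_j-1$ for every $j$. If no good is cheap, then all $a_j'\ge-1$, and so $\Phi'\ge-2$.

Otherwise, each cheap good $k$ has $a_k<0$, and therefore
$$a_k'=\min\{a_k-1+d_k,\ 2m\}\ \ge\ a_k-1+\min\{d_k,2m\}.$$
By (3), the terms $\min\{d_k,2m\}$ sum to at least $2m$ over the cheap goods. Thus $\sum_j a_j'\ge\sum_j a_j-m+2m$. The mean rises by at least $1$ and the minimum falls by at most $1$, so $\Phi'\ge\Phi$. ∎

**Lemma 3** (excess demand points towards equilibrium). *For every $p>0$ and every excess demand $z$ at $p$,*
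$$\langle z,\ p^*-p\rangle\ \ge\ \sum_j\frac{(p_j^*-p_j)^2}{p_j}.$$

*Proof.* Put $r_j=(p_j^*-p_j)/p_j$. Suppose that buyer $i$ buys good $k$ at $p$ and good $j$ at $p^*$. Then
$$\frac{v_{ik}}{p_k}\ge\frac{v_{ij}}{p_j}\qquad\text{and}\qquad\frac{v_{ij}}{p_j^*}\ge\frac{v_{ik}}{p_k^*}.$$
Multiplying and cancelling $v_{ij}v_{ik}>0$ gives $p_k^*/p_k\ge p_j^*/p_j$, that is, $r_k\ge r_j$. She spends the same total $B_i$ at both price vectors, so
$$\sum_k p_kx_{ik}\,r_k\ \ge\ \sum_j p_j^*x_{ij}^*\,r_j. \tag{4}$$
Summing over the buyers gives $\sum_j p_jd_jr_j\ge\sum_j p_j^*r_j$. Therefore
$$\langle z,p^*-p\rangle=\sum_j(p_jd_j-p_j)\,r_j\ \ge\ \sum_j(p_j^*-p_j)\,r_j ,$$
which is the claim. ∎

**Proof of Theorem 1.** Write $p=p^t$ and $z=z^t=d-\mathbf 1$. By Lemma 2, $p_j>\eta$. So
$$p_j^{t+1}=\Big(1-\frac\eta{p_j}\Big)p_j+\frac\eta{p_j}\,(p_jd_j)$$
is a weighted average of the old price and the money $p_jd_j\le B$ spent on good $j$. By induction, no price ever exceeds $P$.

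Lemma 2 also gives
$$\|z\|\le\sum_j d_j+m\le \frac{B}{\min_j p_j}+m\le G.$$
Using Lemma 3 and $p_j\le P$, we obtain
$$
\begin{aligned}
\|p^{t+1}-p^*\|^2&=\|p-p^*\|^2-2\eta\langle z,p^*-p\rangle+\eta^2\|z\|^2\\
&\le\Big(1-\frac{2\eta}P\Big)\|p-p^*\|^2+\eta^2G^2 .
\end{aligned}
$$
The factor $1-2\eta/P$ lies in $(0,1)$, because $2\eta<\tilde p_j\le p_j^0\le P$. Iterating and summing the geometric series gives (2). ∎

This completes the proof of Theorem 1, and hence of Theorem A. The remaining sections are complements.

## 3. The upper bound on the initial prices is necessary

We have proved (2) for every $p^0\ge\tilde p$, and (1) whenever also $\|p^0\|_\infty\le1/\alpha$. The next proposition shows that this last condition cannot be removed, or even relaxed by a constant factor.

**Proposition 4.**

(a) *In every market and for every step size allowed by* (H), *inequality* (1) *fails for some $p^0\ge\tilde p$.*

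(b) *For every $C>1$, inequality* (1) *fails in some instance that satisfies* (H) *and $\|p^0\|_\infty\le C/\alpha$.*

*Proof.* (a) Take $p^0=p^*+L\mathbf 1$ with $L$ large. Prices fall by at most $\eta$ per step, so (1) at $t=1$ would imply
$$m(L-\eta)^2\le(1-2\eta\alpha)\,mL^2+\frac{\eta G^2}{2\alpha}.$$
Since $\alpha$ and $G$ do not depend on $L$, this is false for large $L$.

(b) Take one good and one buyer with budget $1$. Then $p^*=1$, $\tilde p=1/4$, and
$$p^{t+1}-1=(1-\eta/p^t)(p^t-1).$$
Choose $c>2$ and $\tau>0$ with $c+\tau\le2C$. Put $p^0=c+\tau$ and $\eta=\tau/T$, where $T$ is a large integer. Then (H) holds, and $p^0\le C/\alpha$ because $\alpha\le1/2$.

For $t\le T$ we have $p^t\ge c$. So, as $T\to\infty$,
$$(p^T-1)^2\ge(1-\eta/c)^{2T}(p^0-1)^2\ \longrightarrow\ e^{-2\tau/c}(p^0-1)^2 .$$
Meanwhile $\alpha\to1/2$ and $G\to5$, so the right side of (1) at $t=T$ tends to $e^{-\tau}(p^0-1)^2$. This limit is strictly smaller, since $c>2$. ∎

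## 4. The other convergence results of [10]

### 4.1 Iteration count

Let $p^0\ge\tilde p$ with $\sum_j p_j^0=B$. Put $G_0=2B/\min_j\tilde p_j+m$, and suppose that
$$0<\eta\le\min\Big\{\frac{\min_j\tilde p_j}{4m},\ \frac{\epsilon}{BG_0^2}\Big\}.$$
Then $G\le G_0$ and $\|p^0-p^*\|^2\le2B^2$. Theorem 1 with $P=B$ gives
$$\|p^t-p^*\|^2\le\epsilon\qquad\text{for all }t\ge\frac B{2\eta}\log\frac{4B^2}\epsilon .$$
At the largest allowed step size this is $O(\epsilon^{-1}\log\epsilon^{-1})$ iterations. It recovers [10, Corollary 1], whose range of step sizes is contained in ours.

### 4.2 Quasi-linear markets

Here buyer $i$ maximizes $\langle v_i-p,x_i\rangle$ subject to her budget. Equivalently, she is a linear buyer with an extra good $0$, unspent money, whose value and price are fixed at $1$. Only goods $1,\dots,m$ have to clear, and all vectors and norms below refer to these goods.

As in [10], let $b(j)$ be the first buyer who maximizes $v_{ij}/\|v_i\|_\infty$, and let $v_{\min}=\min_j v_{b(j)j}$. Redefine
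$$\kappa=\min\Big\{\frac{B_{\min}}{4m},\frac{v_{\min}}2\Big\},$$
and define $\tilde p$, $G$ and (H) from this $\kappa$ as before. Put
$$c_j=\min\{\max_i v_{ij},\,B\},\qquad \bar p_j=c_j+\frac{\eta B}{\tilde p_j-2m\eta}.$$

**Theorem 5.** *In a quasi-linear market satisfying* (H), *inequality* (2) *holds for every $P\ge\max\{\|\bar p\|_\infty,\|p^0\|_\infty\}$.*

*Proof.* Suppose that $j$ is cheap, and let $i=b(j)$. Then $v_{ij}/p_j>\|v_i\|_\infty/\kappa>1$, so buyer $i$ keeps no money. Every good $k$ she buys has
$$p_k<\kappa\, v_{ik}/\|v_i\|_\infty\le\tilde p_k\le\kappa .$$
Thus (3) holds. Lemma 2 and the bound $\|z\|\le G$ follow as before.

Inequality (4) holds with good $0$ included, and the terms for that good vanish because $r_0=0$. So Lemma 3 holds too.

For the upper bound on prices we argue as in [10]. If $p_j>c_j$, then $d_j<1$ and the price falls. If $p_j\le c_j$, the next price is at most $c_j+\eta B/p_j\le\bar p_j$. Hence no price exceeds $P$, and the recursion in the proof of Theorem 1 applies unchanged. ∎

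Since demand for good $j$ is below $1$ at any price above $c_j$, we have $p_j^*\le c_j\le\bar p_j$. So $\alpha=\min_j p_j^*/(2\bar p_j^{\,2})$ again satisfies $1/\alpha\ge2\|\bar p\|_\infty$. Taking $P=1/\alpha$ gives [10, Theorem 2], whose proof likewise uses $p^0\le\bar p$.
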